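# A limit law for the GREM partition function with arbitrary order parameter and external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier and Klimovsky found the fluctuations of the partition function of the generalized random energy model (GREM) with finitely many levels in a uniform field. We remove both restrictions. For any order parameter $\varrho$ and any quenched i.i.d. integrable field, the log-partition function is tight about its median if and only if $\sup\varrho(t)/t<\infty$. If $\varrho'(0+)$ exists and is finite, it converges in law at every temperature, including the critical and zero temperatures, and we identify the limit. The method also gives convergence in law of the median-centred maximum of a Gaussian branching random walk with random generation-dependent offspring numbers.

## 1. Introduction

### The model

Let $\mathbb T=\bigcup_{k\ge0}\{-1,1\}^k$. For $w\in\mathbb T$, write $|w|$ for its length, $w|i$ for its prefix of length $i$, and $[w]$ for the set of infinite rays through $w$. Write $u\ge w$ if $u$ extends $w$. Let $g=(g_w)_{w\neq\emptyset}$ be i.i.d. standard Gaussians, and let $\mathcal F_K$ be generated by the $g_w$ with $|w|\le K$.

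An *order parameter* is a nondecreasing right-continuous function $\varrho$ on $[0,1]$ with $\varrho(0)=0<\varrho(1)$. Put $V_k=N\varrho(k/N)$, $v_k=V_k-V_{k-1}$ and
$$H_N(w)=\sum_{i\le |w|}\big(\sqrt{v_i}\,g_{w|i}+h_iw_i\big),\qquad Z_N(\beta)=\sum_{|\sigma|=N}e^{\beta H_N(\sigma)}.$$
The field $(h_i)$ is a deterministic sequence satisfying:

**(H)** The measures $n^{-1}\sum_{i\le n}\delta_{h_i}$ converge weakly to a law $\nu$, and $n^{-1}\sum_{i\le n}|h_i|\to\int|h|\,d\nu<\infty$.

This covers constant fields and almost every realization of an integrable i.i.d. or ergodic field. Define
$$F_N[w]=\frac1\beta\log\sum_{\sigma\ge w,\ |\sigma|=N}e^{\beta H_N(\sigma)},\qquad F_N=F_N[\emptyset].$$
For $\beta=\infty$ these denote the corresponding maxima.

### Previous results

* **Finitely many levels.** For a step function $\varrho$, the limit laws of $Z_N$ and of the extremes are due to Bovier and Kurkova [BKu] without field, and to Bovier and Klimovsky [BKl, Theorems 1.2, 1.3] for a constant field.
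* **Random fields.** Arguin and Kistler [AK] obtained the fluctuations for one level. The limiting free energy is known for two levels [AP] and for every $\varrho$ [MW].
* **Linear $\varrho$, constant field.** This is a homogeneous branching random walk, as observed by Zindy [Z], so [A, AS, Mad] apply.
* **Other profiles.** Convergence of the maximum is known for two-speed branching random walks (see [CL]). For branching Brownian motion without field, it is known for two speeds and in the weak correlation regime [BH], and for smooth strictly decreasing variance [MZ]. High-temperature partition functions without field are treated in [Wu].
* **Time-random environments.** Mallein and Miłoś [MM] found the logarithmic correction to the maximum. Fang [F] and Kriechbaum [Kr] proved tightness results. Convergence in law is posed as an open problem in [Kr, Remark 1.3(b)].

### New results

Put
$$A=\sup_{0<t\le1}\frac{\varrho(t)}t,\qquad \psi(\lambda)=\int\log(2\cosh\lambda h)\,\nu(dh),\qquad \chi(\lambda)=\psi(\lambda)-\lambda\psi'(\lambda).$$
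The function $\chi$ is continuous and nonincreasing on $[0,\infty)$, with $\chi(0)=\log2$. If $A<\infty$, let $\beta_c>0$ solve $\chi(\beta_c)=A\beta_c^2/2$, and set $\theta=\beta\wedge\beta_c$.

Let $\Gamma$ be a standard Gumbel variable, and let $\mathcal S_\alpha$ be positive stable with $\mathbb Ee^{-t\mathcal S_\alpha}=e^{-t^\alpha}$, so that $\mathcal S_1=1$. Put
$$\zeta=\beta^{-1}\log\mathcal S_{\theta/\beta}\quad(\beta<\infty),\qquad \zeta=\Gamma/\theta\quad(\beta=\infty).$$

**Theorem 1.** *Let $\varrho$ be any order parameter, assume (H), and let $\beta\in(0,\infty]$.*

*(i) The sequence $F_N-\operatorname{med}F_N$ is tight if and only if $A<\infty$.*

*(ii) Suppose that $a=\lim_{t\downarrow0}\varrho(t)/t$ exists and is finite. Put $S(w)=\sum_{i\le|w|}(\sqrt a\,g_{w|i}+h_iw_i)$. There are constants $c_n$ and a random measure $\mu$ on rays such that, for every $w$,*
$$c_n\sum_{u\ge w,\ |u|=n}e^{\theta S(u)}\longrightarrow\mu[w]\in(0,\infty)\quad\text{in probability.}\tag{1}$$
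*Normalize the total mass $W$ of $\mu$ by $\mathbb Ee^{-W}=1/2$. There are constants $b_N$, with $b_N-\operatorname{med}F_N$ convergent, such that for every $k$*
$$\Big(g,\ (F_N[w]-b_N)_{|w|=k}\Big)\Longrightarrow\Big(g,\ (\theta^{-1}\log\mu[w]+\zeta_w)_{|w|=k}\Big).\tag{2}$$
*Here the $\zeta_w$ are i.i.d. copies of $\zeta$, independent of $g$. In particular, for $\beta<\infty$,*
$$e^{-\beta b_N}Z_N(\beta)\Longrightarrow W^{\beta/\theta}\,\mathcal S_{\theta/\beta}.$$

No regularity of $\varrho$ is needed away from $0$, and the limit depends on $\varrho$ only through $a$ and $A$. For a step function, $a=0$ and $W$ is constant. With a constant field this recovers the limit law of [BKl, Theorem 1.3] up to scale, since the integral over a Ruelle cascade appearing there is a stable variable. For linear $\varrho$ and $\beta=\beta_c$, statement (1) is a Seneta–Heyde theorem for the critical branching random walk in a random field.

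**Theorem 2.** *In the setting of Theorem 1(ii) with $\beta=\infty$, let $\mathcal E_N=\sum_{|\sigma|=N}\delta_{H_N(\sigma)-b_N}$. Every locally finite subsequential limit in law of $\mathcal E_N$ is a Poisson process of intensity $e^{-\theta x}dx$ with i.i.d. decorations, shifted by an independent copy of $\theta^{-1}\log W$.*

**Theorem 3.** *Let $d_k\ge2$ be i.i.d. integers with $\theta^2:=2\,\mathbb E\log d_1<\infty$. Consider the branching random walk in which every particle of generation $k-1$ has $d_k$ children, with independent standard Gaussian displacements. For almost every $(d_k)$, the maximum at generation $N$ minus its quenched median converges in law to $\theta^{-1}(\log W+\Gamma)$. Here $W\in(0,\infty)$ is a function of the walk and $\Gamma$ is independent of it.*

Theorem 3 answers Kriechbaum's question for the median centring.

These results have two limitations. The centring is implicit, so we do not recover the explicit normalizations of [BKl] or [Kr]. Theorem 2 neither identifies the decoration nor asserts convergence of the whole extremal process.

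### Method

We follow the maximizing ray and evaluate along it minus the logarithmic derivative of the density of the remaining maximum. This is a submartingale. The free energy determines it at macroscopic depth, and an entropy estimate carries that information back to bounded depth (Sections 2 and 3). This gives tightness and the form of all subsequential limits (Section 4). An exchange argument for two independent rays shows that the limit is unique (Section 5).

Several ingredients are classical: log-concavity for branching random walks [Ba], conditioning on the first generations [LS], multiplicative martingales [BiK], and size-biased rays [KP]. The deduction of Theorem 2 follows the freezing idea of [SZ].

## 2. The maximizing ray

In Sections 2–4 we assume $A<\infty$.

Attach i.i.d. marks $\xi_\sigma$ to the leaves, independently of $g$, and set $M=\max_\sigma(H_N(\sigma)+\xi_\sigma)$.

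* If $\beta<\infty$, take $\xi=\Gamma/\beta$. Then $\mathbb P(M\le x\mid g)=\exp(-e^{\beta(F_N-x)})$, so $M-F_N$ has the law of $\Gamma/\beta$.
* If $\beta=\infty$, allow any integrable mark that is bounded above and has a log-concave distribution function. The choice $\xi=0$ gives $M=F_N$.

Realize each $\sqrt{v_k}\,g_w$ as the increment of a Brownian path of duration $v_k$. A *time* is a pair $\tau=(k,t)$ with $t\in[V_{k-1},V_k]$. Times are ordered lexicographically and preceded by the root time $0$. We abbreviate $(k,V_k)$ to $k$. A tilde with index $k$ refers to $(k,V_{k-1})$, the time just after the $k$-th spin is chosen.

Let $G_\tau$ be the distribution function of the largest energy, including the mark, that can be collected after a given point of the tree at time $\tau$. Then
$$G_{k-1}(y)=\tilde G_k(y-h_k)\tilde G_k(y+h_k),\qquad \partial_tG+\tfrac12G''=0\ \text{ on edges}.\tag{3}$$
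By Prékopa's theorem, every $G_\tau$ is log-concave.

We only use times with $t<V_N$. Then $G_\tau$ is a finite product of Gaussian convolutions of distribution functions. Hence $p_\tau=G_\tau'$ is positive, and it and all its derivatives are bounded and integrable. Define
$$r=p/G,\qquad \Theta=-p'/p,\qquad \Phi=-r'/r=\Theta+r\ \ge0 .$$
By (3), $r_{k-1}(y)=\tilde r_k(y-h_k)+\tilde r_k(y+h_k)$.

Up to any such time the maximizing ray is a.s. unique. Let $\sigma_j$ be its spins and $X_t$ its Brownian energy. Put
$$Y_\tau=M-X_t-\sum_{j\le k}h_j\sigma_j,\qquad U_j=Y_{j-1}+h_j\sigma_j .$$
Let $\mathcal G_\tau$ be generated by $M$ and the ray up to $\tau$. These data have density
$$p_\tau(Y_\tau)\prod_{j\le k}\tilde G_j(U_j)\tag{4}$$
with respect to Lebesgue $\otimes$ counting $\otimes$ Wiener measure. Indeed, the remaining maximum must equal $Y_\tau$, and $\tilde G_j(U_j)$ is the probability that the $j$-th sibling subtree does not beat the ray.

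Thus $Y$ is a Markov process, which can be started from any $(\tau,y)$. From now on, functions written without an argument are evaluated at $Y_\tau$. We have three facts.

**(a)** At the $k$-th branching, from $y$, the spin $\sigma$ is chosen with probability $\tilde r_k(y-\sigma h_k)/r_{k-1}(y)$. So $r$ is multiplied by the probability of the chosen spin. Equivalently, $r$ decreases by $\tilde r_k(U_k)$.

**(b)** On edges, for a Brownian motion $B$,
$$dX=dB+\Theta\,dt,\qquad dr=r\,(\Phi\,dB+\Phi^2dt).$$
The first equation is Girsanov's theorem. The second follows from Itô's formula and $\partial_tr+\frac12r''+rr'=0$.

**(c)** With $J_\tau=\sum_{j\le k}\tilde r_j(U_j)$, the process $\Theta_\tau-J_\tau$ is a martingale. To see this, note that the densities (4) are consistent in $\tau$. So are their derivatives in $M$, which equal $-(\Theta_\tau-J_\tau)$ times (4).

In particular $\Theta$ is a submartingale, and $\mathbb E\Theta_0=-\int p_0'=0$.

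**Lemma 4.** *There is $T=T_N<V_N/2$ such that $T\to\infty$, $\max_{i\le N}|h_i|=o(T)$, and both $X_T/T$ and $X_{2T}/(2T)$ tend to $\theta$ in $L^1$.*

*Proof.* Let $\bar\varrho$ be the concave hull of $\varrho$, and $\bar\varrho'$ its left derivative. Manai and Warzel [MW, Theorem 1.1, with zero transversal field] prove that for i.i.d. integrable fields and $b<\infty$, almost surely
$$\frac{\log Z_N(b)}{bN}\to\mathcal P_b(\varrho):=\int_0^1\min_{0<\lambda\le b}\Big\{\frac{\psi(\lambda)}\lambda+\frac\lambda2\bar\varrho'(t)\Big\}dt.\tag{5}$$
(They evaluate the minimum, normalize $\varrho(1)=1$, and shift the overlap by one site. These conventions do not affect (5).)

We first extend (5) to (H). The quantity $\mathbb E\log Z_N(b)$ is $b$-Lipschitz in $h$ for the $\ell^1$ norm. For a step function $\varrho$, it is invariant under permuting the $h_i$ between consecutive jumps. By (H), in each such block $h$ can be matched to a typical i.i.d. sample from $\nu$ at $\ell^1$ cost $o(N)$. So the two expectations differ by $o(N)$.

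The same holds for every $\varrho$: by Gaussian interpolation, replacing $\varrho$ with $\varepsilon\lfloor\varrho/\varepsilon\rfloor$ changes either expectation by at most $b^2\varepsilon N$. Gaussian concentration now gives (5) in $L^1$. Consequently $M/N\to\mathcal P_\beta(\varrho)$ in $L^1$, where $\mathcal P_\infty=\lim_{b\to\infty}\mathcal P_b$.

Fix a small $\eta>0$ and $|z|<1$. Multiplying all Brownian increments at $t\le\eta N$ by $1+z$ changes $\varrho$ into
$$\varrho_z=\varrho+(2z+z^2)(\varrho\wedge\eta).$$
Take $b=\beta$, or any $b\ge2\beta_c$ if $\beta=\infty$. The minimizer $\lambda(t)$ in (5) is nondecreasing and left-continuous, with $\lambda(0+)=\theta$. It is locally constant on the open set $\{\varrho<\bar\varrho\}$. Integration by parts therefore gives
$$\int\lambda\,d\bar\varrho=\int\lambda\,d\varrho,\qquad \int\lambda\,d\overline{\varrho_z}\le\int\lambda\,d\varrho_z .$$
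Using $\lambda(t)$ as a trial value for $\varrho_z$, we get
$$\mathcal P_b(\varrho_z)\le\mathcal P_b(\varrho)+(z+z^2/2)I_\eta,\qquad I_\eta=\int\lambda\,d(\varrho\wedge\eta).\tag{6}$$

The measure $d(\varrho\wedge\eta)$ has mass $\eta$ and lives on $(0,t_\eta]$, where $t_\eta=\inf\{t:\varrho(t)\ge\eta\}$. Either $t_\eta\to0$, or $\varrho$ vanishes near $0$ and $t_\eta$ lies in the first affine piece of $\bar\varrho$ for small $\eta$. In both cases $\lambda(t_\eta)\to\theta$, so $I_\eta/\eta\to\theta$. If $\beta=\infty$ and $\eta$ is small, $I_\eta$ does not depend on $b$, so (6) also holds for $b=\infty$.

The perturbed maximum is convex in $z$, and $X_{\eta N}$ is a subgradient at $0$. Bound it between the difference quotients at $\pm z$, apply (6), and let $z\downarrow0$. This gives $X_{\eta N}/N\to I_\eta$ in $L^1$.

Finally, (H) implies $\max_{i\le N}|h_i|=o(N)$. Take $T=\eta_NN$ with $\eta_N\to0$ slowly enough. ∎

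Let $\tau_*$ be the first time with $t=T$. For $\tau\le\tau_*$ put
$$\Xi=(X_{2T}-X_T)/T,\qquad D_\tau=\mathbb E\big[|\Xi-\theta|\bigm|\mathcal G_\tau\big].$$
The martingale $D_\tau$ is a function of $Y_\tau$, and its mean is $o(1)$.

**Lemma 5.** *For $\tau\le\tau_*$ we have $\Theta_\tau\le\theta+D_\tau$ and*
$$p_\tau(y+z)\ge p_\tau(y)\exp\{-z(\theta+D_\tau(y))-z^2/(2T)\},\qquad z\ge0.\tag{7}$$
*Moreover, $\Theta_{\tau_*}\to\theta$ in $L^1$ and $\mathbb EJ_{\tau_*}\to\theta$.*

*Proof.* By (b) and the submartingale property, $\Theta_\tau\le\mathbb E[\Xi\mid\mathcal G_\tau]\le\theta+D_\tau$, and $\mathbb E\Theta_{\tau_*}\ge\mathbb EX_T/T\to\theta$. Together these give the $L^1$ convergence. By (c), $\mathbb EJ_{\tau_*}=\mathbb E\Theta_{\tau_*}$.

For (7), write $p_\tau(y+z)$ as the integral of the weights (4) from $\tau$ up to $t=2T$. Make the Cameron–Martin shift that adds drift $z/T$ to $X$ on $[T,2T]$. The resulting path of $Y$ lies above the unshifted path started from $y$ and has the same endpoint. Since each $\tilde G_j$ is increasing,
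$$p_\tau(y+z)\ge p_\tau(y)\,\mathbb E\big[e^{-z\Xi-z^2/(2T)}\bigm|Y_\tau=y\big].$$
Apply Jensen's inequality. ∎

## 3. From macroscopic to bounded depth

Given a level $K$, define for $|w|\le K$
$$\Lambda_w(x)=-\sum_{u\ge w,\ |u|=K}\log G_K(x-H_N(u)),\qquad\Lambda=\Lambda_\emptyset .$$
Then $\mathbb P(M\le x\mid\mathcal F_K)=e^{-\Lambda(x)}$. Hence $e^{-\Lambda(M)}$ is uniform on $(0,1)$. Also $G_K(Y_K)\ge e^{-\Lambda(M)}$.

**Proposition 6.** *For all $\varepsilon,L>0$ there is $K_1$ such that, for every large $N$, some level $K\in[1/\varepsilon,K_1]$ satisfies*
$$\mathbb E\big[|\Phi_K-\theta|;\ \Lambda(M)\le L\big]\le\varepsilon.$$

*Proof.* **Step 1: the bias of a spin.** Suppose $k-1<\tau_*$, and put $y=Y_{k-1}$ and $h=|h_k|$. Since $\tilde r_k$ is nonincreasing, the next state is $y-h$ with probability at least $1/2$. So $\tilde D_k(y-h)\le2D_{k-1}$, and (7) gives
$$\tilde p_k(y+h)\ge\tilde p_k(y-h)\,e^{-2h(\theta+2D_{k-1}+h/T)}.\tag{8}$$
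Log-concavity gives $\tilde G_k(y-h)/\tilde G_k(y+h)\ge e^{-2h\tilde r_k(y-h)}\ge e^{-2hr_{k-1}}$. Therefore
$$1\ge\frac{\tilde r_k(y+h)}{\tilde r_k(y-h)}\ge e^{-2h(\theta+2D_{k-1}+h/T+r_{k-1})}.\tag{9}$$

**Step 2: the choice of $K$.** Fix $\lambda\in(0,\theta)$. Constants below may depend on $\lambda$. Since $\chi(\theta)\ge A\theta^2/2>A\lambda^2/2$, we can choose $\lambda'\in(\theta,\theta+1)$, then a small $\gamma\in(0,1)$, and then $c>0$, so that
$$(1+\gamma)\psi(\lambda')-\psi((1+\gamma)\lambda')-\tfrac12\gamma(1+\gamma)A\lambda^2>2c.$$
Define
$$e_i=-\log\sum_{\sigma=\pm1}\Big(\frac{e^{\lambda'\sigma h_i}}{2\cosh\lambda'h_i}\Big)^{1+\gamma}-\tfrac12\gamma(1+\gamma)\lambda^2v_i,\qquad s_k=\sum_{i\le k}(e_i-c).$$
The increments of $s$ are at most $1$. By (H) and $V_k\le Ak$, we have $s_k\ge ck-C_0$ for all $k\le N$, with $C_0$ independent of $N$.

Call $K$ *good* if $s_k\ge s_K$ for all $k\in[K,N]$. Fix an integer $j\ge0$ and take $N$ large. Minimize $s$ over the indices after the last $k$ with $s_k\le j$. This gives a good $K$ with $s_K\in(j,j+1]$, and hence $j<K\le(j+1+C_0)/c$.

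So for every $n$ there are $n$ distinct good levels in an interval $[n,K_1(n)]$ that does not depend on $N$. For large $N$ we have $K_1+1<\tau_*$ and $\mathbb EJ_{\tau_*}\le\theta+1$. One of these levels therefore satisfies
$$\mathbb E\,\tilde r_{K+1}(U_{K+1})\le(\theta+1)/n .$$

Fix this $K$. Goodness gives $e_{K+1}\ge c$, which forces $h=|h_{K+1}|\le C$. With $y=Y_K$,
$$p_K\le\tilde p_{K+1}(y-h)+\tilde p_{K+1}(y+h),\qquad \tilde p_{K+1}(y+h)\le\tilde r_{K+1}(U_{K+1}).$$
By (8), $p_K\le C\tilde r_{K+1}(U_{K+1})$ on $\{D_K\le1\}$. Integrating (7) over $z\in[0,1]$ shows that always $p_K\le C(1+D_K)$. Thus
$$\mathbb Ep_K\le C/n+o(1).\tag{10}$$
Since $r_K\le e^{\Lambda(M)}p_K$, for every $u\in(0,1)$ we also have
$$\mathbb E(r_K\wedge1)^\gamma\le u+(\mathbb Ep_K/u)^\gamma.\tag{11}$$

**Step 3: the lower bound on $\Phi_K$.** Let $\delta=(\lambda'-\theta)/4$, and take $N$ so large that $\max_{i\le N}|h_i|\le\delta T$. Let $\tau_1$ be the first time $\tau\ge K$ at which
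$$\Phi_\tau\ge\lambda,\quad\text{or}\quad r_\tau\ge\delta,\quad\text{or}\quad D_\tau\ge\delta,\quad\text{or}\quad\tau=\tau_*.$$
Before $\tau_1$, (9) shows that each spin is no more biased than under the weights $e^{\lambda'\sigma h_k}$. On edges, (b) shows that $r^\gamma$ has drift $\frac12\gamma(1+\gamma)\Phi^2r^\gamma$, where $0\le\Phi<\lambda$. Together with (a), this shows that
$$r_\tau^\gamma\exp\Big\{\sum_{K<i\le k}e_i+\tfrac12\gamma(1+\gamma)\lambda^2(V_k-t)\Big\},\qquad\tau=(k,t),$$
stopped at $\tau_1$, is a nonnegative supermartingale. Since $K$ is good, the exponent is at least $c(k-K)$. Hence
$$\mathbb E[r_{\tau_1}^\gamma\mid\mathcal G_K]\le r_K^\gamma,\qquad\mathbb E[r_k^\gamma;\,k<\tau_1\mid\mathcal G_K]\le e^{-c(k-K)}r_K^\gamma.\tag{12}$$

On $\{r_K<\delta\}$ we have $r\le\delta<1$ up to and including $\tau_1$, because $r$ has no upward jumps. Since $\tilde r_{k+1}(U_{k+1})\le r_k$, (12) gives on this event
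$$\mathbb E[r_{\tau_1}+J_{\tau_1}-J_K\mid\mathcal G_K]\le Cr_K^\gamma.$$
Optional stopping in (c), together with $\Phi\ge0$, yields
$$\Phi_K\ge\Theta_K=\mathbb E[\Phi_{\tau_1}-r_{\tau_1}-(J_{\tau_1}-J_K)\mid\mathcal G_K]\ge\lambda\,\mathbb P(\Phi_{\tau_1}\ge\lambda\mid\mathcal G_K)-Cr_K^\gamma .$$

If $\Phi_{\tau_1}<\lambda$, then $r_{\tau_1}\ge\delta$, or $D_{\tau_1}\ge\delta$, or $\Theta_{\tau_*}<\lambda$. The first event is controlled by (12). The other two have probability $o(1)$ by Lemmas 4 and 5. Therefore
$$\mathbb E(\lambda-\Phi_K)_+\le C\,\mathbb E(r_K\wedge1)^\gamma+o(1).$$

**Step 4: conclusion.** On $\{\Lambda(M)\le L\}$, Lemma 5 gives $\Phi_K-\theta\le D_K+e^Lp_K$. Choose $\lambda$ close to $\theta$, then $n$ large, and apply (10) and (11). ∎

**Corollary 7.** *For all $\varepsilon\in(0,1)$ and $L>0$ there is $K_1$ such that, for every large $N$, some $K\in[1/\varepsilon,K_1]$ has the following property with probability at least $1-\varepsilon$:*
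$$|\Lambda_w(x)-e^{\theta(y-x)}\Lambda_w(y)|\le\varepsilon\quad\text{whenever }|w|\le K,\ \Lambda(y)\le L,\ |x-y|\le L.$$

*Proof.* Apply Proposition 6 with $L'=Le^{\theta L}+2$ and a small $\varepsilon'$. Given $\mathcal F_K$, the maximum and its level-$K$ ancestor $u$ have joint density $r_K(x-H_N(u))e^{-\Lambda(x)}$. Hence
$$I=\int_{\{\Lambda\le L'\}}\sum_{|u|=K}|r_K'+\theta r_K|(x-H_N(u))\,dx$$
has mean at most $e^{L'}\varepsilon'$.

Both $\log G_K$ and $r_K$ vanish at $+\infty$. So $|\Lambda_w'+\theta\Lambda_w|\le I$ on the half-line $\{\Lambda\le L'\}$. For $x,y$ in this half-line with $|x-y|\le L$, integration gives
$$|\Lambda_w(x)-e^{\theta(y-x)}\Lambda_w(y)|\le Ie^{\theta L}/\theta.$$
For small $\varepsilon'$, the right side is at most $\varepsilon$ with probability at least $1-\varepsilon$. On that event, the case $w=\emptyset$ shows that $\Lambda$ cannot reach $L'$ within distance $L$ of a point where $\Lambda\le L$. So the bound applies to all the required $x,y$. ∎

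## 4. Tightness and subsequential limits

Let $b_N$ be the median of $M$.

**Tightness.** Apply Corollary 7 with $L\ge1$, and let $y_N$ solve $\Lambda(y_N)=1$. Then
$$\mathbb P(|M-y_N|>L)\le2\varepsilon+e^{-\theta L}+\exp(\varepsilon-e^{\theta L}).$$
The point $y_N$ lies within $\max_{|u|=K}|H_N(u)|$ of the deterministic solution of $-2^K\log G_K=1$. This distance is tight, because $K\le K_1$ and $V_K\le AK_1$. So, with probability arbitrarily close to one, $M$ lies in a deterministic interval of bounded length. Hence $M-b_N$ is tight, and so is $F_N-\operatorname{med}F_N$.

Now assume that $a$ exists. Then $H_N(w)\to S(w)$ for every $w$.

**Definition.** A *cascade* is a family of random variables $W_w\in(0,\infty)$, $w\in\mathbb T$, such that:

1. $\mu[w]=e^{\theta S(w)}W_w$ is additive over children, and so defines a measure on rays.
2. $W_w$ is a function of $(S(wu)-S(w))_u$, and this function depends only on $|w|$.
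3. $\log W_w$ is an a.s. limit of convex functions of finitely many coordinates of $g$.

The sum of two cascades is a cascade.

**Proposition 8.** *Every subsequence has a further subsequence along which, for some cascade with $\mathbb Ee^{-W_\emptyset}=1/2$,*
$$G_{|w|}(b_N+y)\to\mathbb E\exp(-e^{-\theta y}W_w)\qquad\text{for all }w\text{ and }y.\tag{13}$$

*Proof.* Write $M=\max_{|w|=k}(H_N(w)+M^w)$, where the $M^w$ are i.i.d. with distribution function $G_k$. Since $M-b_N$ and the $H_N(w)$ are tight, so is $M^w-b_N$. Pass to a subsequence along which each $G_k(b_N+\cdot)$ converges weakly to a distribution function $G_k^\infty$. These limits are log-concave. Put
$$\Lambda_{K,w}(x)=-\sum_{u\ge w,\ |u|=K}\log G^\infty_K(x-S(u)).$$

For $x$ outside a countable set, all the arguments here are a.s. continuity points. For such $x$,
$$e^{-\Lambda_{K,w}(x)}=\lim_N\mathbb P(H_N(w)+M^w\le b_N+x\mid\mathcal F_K).$$
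This is a bounded martingale in $K\ge|w|$. Let $\Lambda_{\infty,w}(x)\in[0,\infty]$ be the a.s. limit of $\Lambda_{K,w}(x)$.

In Corollary 7, $K$ is constant along a further subsequence, so we may let $N\to\infty$. Then let $\varepsilon\to0$ and $L\to\infty$. We obtain
$$\Lambda_{\infty,w}(x)=e^{\theta(y-x)}\Lambda_{\infty,w}(y)\quad\text{a.s. on }\{\Lambda_{\infty,\emptyset}(y)<\infty\}.$$
By tightness, $\mathbb Ee^{-\Lambda_{\infty,w}(x)}$ tends to $1$ as $x\to\infty$ and to $0$ as $x\to-\infty$. It follows that $\Lambda_{\infty,w}(x)=e^{-\theta x}\mu[w]$ with $0<\mu[w]<\infty$. By monotonicity, the convergence of $\Lambda_{K,w}(x)$ holds a.s. for all $x$ simultaneously.

Additivity of $\mu$ is clear. Property 2 follows from $W_w=\lim_K\Lambda_{K,w}(S(w))$. For property 3, note that
$$\theta^{-1}\log\mu[w]=\lim_{K\to\infty}\ \big(\inf\{x:\Lambda_{K,w}(x)\le1\}\big),$$
and that $\Lambda_{K,w}(x)$ is jointly convex in $(x,g)$.

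The martingale property at $K=|w|$ identifies $G^\infty_{|w|}$ with the continuous function in (13). Finally, $G_0(b_N)=1/2$ gives the normalization. ∎

## 5. Uniqueness of the cascade

**Proposition 9.** *Any two cascades differ by a deterministic factor.*

*Proof.* If $a=0$, each $W_w$ is a constant depending only on $|w|$, and additivity gives the claim.

Let $a>0$. Let $W^1,W^2$ be cascades with measures $\mu^1,\mu^2$. Put $W_w=W^1_w+W^2_w$ and $\mu=\mu^1+\mu^2$. We show that $d\mu^1/d\mu$ is a deterministic constant.

**Step 1: $\mu$ has no atoms.** Resample the $g_u$ with $|u|=n$, obtaining $\hat g$ and $\hat\mu$. The total mass of $\mu$ can be approximated in probability by functions of finitely many levels. Hence $\sum_{|u|=n}(\hat\mu[u]-\mu[u])\to0$ in probability.

Given the Gaussians at all other levels, these summands are independent and symmetric. By Lévy's inequality,
$$\max_{|u|=n}\ \mu[u]\,\big|e^{\theta\sqrt a(\hat g_u-g_u)}-1\big|\to0\quad\text{in probability.}$$
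Given $g$, take $u$ maximizing $\mu[u]$. The second factor exceeds $1/2$ with conditional probability bounded below. So the decreasing sequence $\max_{|u|=n}\mu[u]$ tends to $0$ a.s.

**Step 2: a size-biased ray.** Now define $G_k(y)=\mathbb E\exp(-e^{-\theta y}W_w)$ for $|w|=k$. Extend it to edges of duration $a$ by the heat equation. Then (3) holds. By property 3 and Prékopa's theorem, $G_\tau$ is log-concave.

Each $G_\tau$ has the form $\mathbb E\exp(-e^{-\theta y}Z)$ with $Z>0$. Thus $e^{\theta y}r_\tau(y)/\theta$ is the mean of $Z$ under the tilt $\exp(-e^{-\theta y}Z)$, which increases with $y$. Hence $0\le\Phi\le\theta$.

Put $f_k(y)=e^{\theta y}p_k(y)$. For $|w|=k$, define a probability law for the subtree below $w$ together with a ray in it:
$$Q_{k,y}(dg,d\sigma)=\frac{\theta}{f_k(y)}\exp(-e^{-\theta y}W_w)\;e^{-\theta S(w)}\mu|_{[w]}(d\sigma)\;\mathbb P(dg).$$
Set $Y_n=y-(S(\sigma|n)-S(w))$, and interpolate along the edges by Brownian bridges. Integrating out the subtree below $\sigma|n$, for each $n$, shows the following.

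* The ray has the weights (4), started from $(k,y)$. So (a)–(c) hold.
* Given $\mathcal G_n$, the subtree below $\sigma|n$ and its ray have law $Q_{n,Y_n}$.
* Given the whole ray, the sibling subtrees are independent. The $j$-th has its original law tilted by $e^{-\text{mass}}/\tilde G_j(U_j)$, where mass is measured by $e^{-\theta(y+S(w))}\mu$.

With $m=e^{-\theta y}W_w$, we have
$$\frac{dQ_{k,y+z}}{dQ_{k,y}}=\frac{f_k(y)}{f_k(y+z)}\exp\{(1-e^{-\theta z})m\}.\tag{14}$$
By Step 1, $m$ is the sum of the sibling masses. By monotone convergence, the density (14) restricted to the spins and increments of the ray is therefore
$$\frac{f_k(y)}{f_k(y+z)}\prod_{j>k}\frac{\tilde G_j(U_j+z)}{\tilde G_j(U_j)}.\tag{15}$$

**Step 3: estimates along one ray.** Work under $Q=Q_{0,0}$, and put $m_k=\mu[\sigma|k]$, so that $m_k\downarrow0$. The definitions of $G$ and $Q$ give
$$\Theta_{(k,t)}=\theta-\theta\,\mathbb E[m_k\mid\mathcal G_{(k,t)}],\qquad\frac{1-G_k}{p_k}=\frac1\theta\,\mathbb E\Big[\frac{e^{m_k}-1}{m_k}\Bigm|\mathcal G_k\Big],$$
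$$\frac{f_k(Y_k+z)}{f_k(Y_k)}=\mathbb E\big[e^{(1-e^{-\theta z})m_k}\bigm|\mathcal G_k\big].$$
Each integrand is monotone in $m_k$ and integrable at $k=0$. So the three right sides converge a.s. to $\theta$, $1/\theta$ and $1$, respectively. In particular $\Phi_\tau\to\theta$, since $\Theta\le\Phi\le\theta$.

For $z\ge0$ we have $1\le e^{\theta z}r_k(y+z)/r_k(y)\le f_k(y+z)/f_k(y)$. Since $r_k$ is monotone, pointwise convergence improves to
$$\sup_{z\ge0}\Big|\frac{r_k(Y_k+z)}{r_k(Y_k)}-e^{-\theta z}\Big|\to0\quad\text{a.s.}\tag{16}$$

We next show that
$$\Pi_k:=\prod_{j\ge k}G_j(Y_j)\uparrow1\quad\text{a.s.}\tag{17}$$
By (a)–(c), $\Phi-\int r\Phi^2dt$ is a local martingale. Since $\Phi$ is bounded and tends to $\theta>0$, we get $\int_0^\infty r\,dt<\infty$ a.s.

Let $\tilde r_k$ be the value of $r$ at the start of edge $k$, and condition on the past at that time. By (b) and $0\le\Phi\le\theta$, the integral of $r$ over this edge exceeds $c\tilde r_k$ with probability at least $1/2$, for some $c=c(a,\theta)>0$. Also, the conditional mean of $r_k$ is at most $e^{a\theta^2}\tilde r_k$. Lévy's conditional Borel–Cantelli lemma, applied to these variables truncated at $1$, gives first $\sum\tilde r_k<\infty$ and then $\sum r_k<\infty$. As $1-G_k=O(p_k)$ and $p_k\le r_k$, (17) follows.

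Finally we estimate one step of $r$. Write $y=Y_k$ and $h=|h_{k+1}|$, and let $P_\sigma$ be the conditional law of the next spin. The smaller probability is $P=\tilde r_{k+1}(y+h)/r_k(y)$. Using $\Phi\le\theta$ and $r_k(y+2h)=\tilde r_{k+1}(y+h)+\tilde r_{k+1}(y+3h)$, we get
$$\frac{e^{-2\theta h}}{1+e^{-2\theta h}}\le P\le\frac{r_k(y+2h)/r_k(y)}{1+e^{-2\theta h}}.$$
So (16) gives $P_\sigma-P^*_\sigma\to0$, where $P^*_\sigma=e^{\theta\sigma h_{k+1}}/(2\cosh\theta h_{k+1})$.

By (a) and (b),
$$q_k:=\frac{r_{k+1}}{r_k}=P_{\sigma_{k+1}}\exp\Big\{\int\Phi\,dB+\frac12\int\Phi^2dt\Big\},$$
with integrals over edge $k+1$. The $s$-th power of the exponential is an exponential martingale with bounded second moment, multiplied by $\exp\{\frac12s(s+1)\int\Phi^2dt\}$. On this edge, $0\le\mathbb E[\theta-\Phi_\tau\mid\mathcal G_k]\le\theta\,\mathbb E[m_k\mid\mathcal G_k]\to0$. Hence
$$\mathbb E[q_k\mid\mathcal G_k]\le e^{a\theta^2},\qquad\mathbb E[q_k^{-1}\mid\mathcal G_k]=2,\qquad\mathbb E[q_k^{\pm1/2}\mid\mathcal G_k]=\alpha_k^\pm+o(1)\ \text{ a.s.},\tag{18}$$
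where
$$\alpha_k^+=e^{3a\theta^2/8}\sum_\sigma(P^*_\sigma)^{3/2},\qquad\alpha_k^-=e^{-a\theta^2/8}\sum_\sigma(P^*_\sigma)^{1/2}.$$
These numbers are deterministic and bounded. By Cauchy–Schwarz, $\alpha_k^+\alpha_k^-\ge e^{a\theta^2/4}>1$.

**Step 4: if two rays separate, they stop crossing.** Take an independent copy under $Q$, denoted by hats, and put $\Delta_k=\hat Y_k-Y_k$. We claim that on the event $E=\{|\Delta_k|\to\infty\}$, the sign of $\Delta_k$ is eventually constant.

Let $x_k=\hat r_k/r_k$ and $\kappa_k=\min(x_k,1/x_k)^{1/2}$. By (16), $\kappa_k\to0$ on $E$. Suppose $x_k<1$. Using (18), independence and $\kappa_{k+1}\ge\sqrt{x_{k+1}}-x_{k+1}$, we obtain
$$\mathbb P(x_{k+1}\ge1\mid\text{past})\le C\kappa_k^2,\qquad\mathbb E[\kappa_{k+1}\mid\text{past}]\ge\kappa_k\big(e^{a\theta^2/4}-o(1)-C\kappa_k\big).$$
The symmetric statements hold when $x_k>1$.

So on $E$, the predictable increments of the bounded process $\kappa$ are eventually at least $c\kappa_k$ for some $c>0$. Its martingale part has bounded increments and is bounded above on $E$, so it converges there. Hence $\sum\kappa_k<\infty$ on $E$. By conditional Borel–Cantelli, $x_k-1$ changes sign finitely often. Since $r_k(\cdot)$ is monotone, so does $\Delta_k$.

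**Step 5: two rays do not separate.** We show that $E_+=\{\Delta_k\to+\infty\}$ has probability zero.

Let $z=\hat y-y\ge0$. Regard $Q_{k,\hat y}\otimes Q_{k,y}$ and $Q_{k,y}\otimes Q_{k,\hat y}$ as laws of the future spins and increments. In the density of the first with respect to the second, the factors $f_k$ from (15) cancel, leaving
$$\prod_{j>k}\frac{\tilde G_j(U_j+z)}{\tilde G_j(U_j)}\,\frac{\tilde G_j(\hat U_j-z)}{\tilde G_j(\hat U_j)}\ \ge\ \prod_{j>k}\tilde G_j(\hat U_j-z)\ \ge\ \prod_{j\ge k}G_j(\hat Y_j-z).\tag{19}$$
The last inequality uses (3). If $\Delta_j\ge z$ for all $j\ge k$, the right side is at least $\Pi_k$.

Fix $L>0$ and put
$$\omega_k=\mathbf 1_{E_+}\min\Big\{L,\ \big(\inf_{j>k}\Delta_j-\Delta_k\big)_+\Big\}.$$
This depends only on the increments after $k$. The law of $(Y_k,\hat Y_k)$ is symmetric under exchange. Conditioning on this pair, using (19) and summing over $k$ gives
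$$\mathbb E\sum_k\omega_k\Pi_k\mathbf 1\{0\le\Delta_k\le L\}\ \le\ \mathbb E\sum_k\omega_k\mathbf 1\{-L\le\Delta_k\le0\}.\tag{20}$$

On $E_+$, the future minimum $\underline\Delta_k=\inf_{j\ge k}\Delta_j$ is finite and increases to infinity. Moreover $\omega_k=\min(L,\underline\Delta_{k+1}-\underline\Delta_k)$, and $\Delta_k=\underline\Delta_k$ whenever $\omega_k>0$.

The sum on the right of (20) is therefore at most $2L$. It is also bounded by an a.s. finite random variable that does not depend on $L$. By dominated convergence, its expectation is $o(L)$.

On $E_+$, (17) provides a random $k_0$ with $\underline\Delta_{k_0}\ge0$ and $\Pi_{k_0}\ge1/2$. The sum on the left is then at least $(L-\underline\Delta_{k_0})/2$. Divide (20) by $L$ and apply Fatou's lemma. This gives $\mathbb P(E_+)=0$.

By symmetry and Step 4, $\liminf_k|\Delta_k|<\infty$ almost surely.

**Step 6: conclusion.** Let $R=\limsup_nW^1_{\sigma|n}/W_{\sigma|n}\in[0,1]$. By martingale convergence, $R=d\mu^1/d\mu$ at $\mu$-almost every ray.

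Given the ray and its increments, $R$ is a tail function of the independent sibling subtrees. By Kolmogorov's zero–one law, it is $Q$-a.s. a function of the ray and its increments. Therefore, with $\pi_k(y)=\mathbb E_{Q_{k,y}}R$,
$$\pi_k(Y_k)=\mathbb E[R\mid\mathcal G_k]\to R\quad\text{a.s.}$$

Tilting a probability measure by a function $0<\phi\le1$ moves it by at most $1-\mathbb E\phi$ in total variation. So (14) gives, for each $L$,
$$\sup_{0\le z\le L}|\pi_k(Y_k-z)-\pi_k(Y_k)|\le1-\mathbb E\big[e^{(1-e^{\theta L})m_k}\bigm|\mathcal G_k\big]\to0.$$
Apply this to the higher of the two rays, along a sequence of times at which $|\Delta_k|$ is bounded. It gives $R=\hat R$ a.s. Since $R$ and $\hat R$ are independent, $R$ is constant.

Finally, $Q$ is equivalent to $\mu(d\sigma)\mathbb P(dg)$, so $\mu^1=R\mu$ almost surely. ∎

## 6. Proofs of the theorems

### Theorem 1(i)

Tightness for $A<\infty$ was proved in Section 4. If $A=\infty$, monotonicity of $\varrho$ shows that $v_1=N\varrho(1/N)$ is unbounded in $N$. The variable $F_N$ is the sum of $\sqrt{v_1}(g_++g_-)/2$ and an independent random variable, where $g_\pm$ are the two first-level Gaussians. Hence no centring makes it tight.

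### Theorem 1(ii)

By Propositions 8 and 9, (13) holds along the full sequence. The normalized cascade depends only on $a$, $\theta$ and $(h_i)$. Multiplying (13) over the vertices of level $K\ge k$ gives
$$\mathbb P\big(H_N(w)+M^w-b_N\le x_w\ \ \forall\,|w|=k\bigm|\mathcal F_K\big)\to\mathbb E\Big[\exp\Big(-\sum_{|w|=k}e^{-\theta x_w}\mu[w]\Big)\Bigm|\mathcal F_K\Big].\tag{21}$$

For $\beta=\infty$ and $\xi=0$, this is (2). For $\beta<\infty$, the left side equals
$$\mathbb E\Big[\exp\Big(-\sum_{|w|=k}e^{-\beta x_w}e^{\beta(F_N[w]-b_N)}\Big)\Bigm|\mathcal F_K\Big].$$
The right side is the same conditional Laplace transform for the variables $\mu[w]^{\beta/\theta}e^{\beta\zeta_w}$. This proves (2).

Since $F_N$ is convex in $g$, its distribution function is log-concave, and so is that of the limit. The limit therefore has a unique median, and $\operatorname{med}F_N-b_N$ converges.

It remains to prove (1). For $a=0$ it is immediate, because $W_u$ depends only on $|u|$. For $a>0$, apply (2) to the order parameter $t\mapsto at$ at inverse temperature $\theta$. Since $a\le A$, the critical inverse temperature of this model is at least $\theta$. So it has the same cascade, with $\zeta=0$ and $H_N=S$. Convergence in law, jointly with $g$, to a function of $g$ is convergence in probability. This gives (1). ∎

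### Theorem 2

Pass to a further subsequence along which $(g,\mathcal E_N)\Rightarrow(g,\mathcal E)$. Since the maximum is tight, $\mathcal E$ is nonempty and bounded above. For the same reason, integrals of continuous functions vanishing on a left half-line converge in law.

Let $\varphi(x)=\sum_ic_i(x-x_i)_+$ be a finite sum with $c_i>0$. The mark with distribution function $e^{-\varphi(-y)}$ is admissible in Section 2. For this mark,
$$\mathbb P(M\le b_N+x\mid g)=\exp(-\langle\mathcal E_N,\varphi(\cdot-x)\rangle),$$
where $b_N$ is still the centring of the unmarked maximum. So $M-b_N$ converges in law along the subsequence. By (21), $M-\operatorname{med}M$ also converges in law, and hence $\operatorname{med}M-b_N$ converges. Using (21) again, for some $c_\varphi>0$,
$$\mathbb E\big[e^{-\langle\mathcal E,\varphi(\cdot-x)\rangle}\bigm|g\big]=\exp(-c_\varphi We^{-\theta x}).$$

These transforms determine the conditional law of $\mathcal E$, because $\mathcal E$ is the second derivative of $x\mapsto\langle\mathcal E,(\cdot-x)_+\rangle$. Let $\mathcal E'$ be $\mathcal E$ shifted by $-\theta^{-1}\log W$. The formula shows that $\mathcal E'$ is independent of $g$. It also shows that two independent copies of $\mathcal E'$, shifted by $x$ and $y$ with $e^{\theta x}+e^{\theta y}=1$, superpose to a copy of $\mathcal E'$.

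A point process with this stability property is a Poisson process of intensity $e^{-\theta x}dx$ with i.i.d. decorations. This is the representation theorem of Davydov, Molchanov and Zuyev, in the form proved in [Mai]. ∎

### Theorem 3

Fix a typical sequence $(d_k)$. We run the proof on the corresponding tree with $\varrho(t)=t$, $h=0$, $\xi=0$ and $\beta=\infty$. The binary structure entered only in the following places.

1. **The ray.** Now $G_{k-1}=\tilde G_k^{d_k}$ and $U_k=Y_{k-1}$. The sibling factor in (4), (15) and (19) becomes $\tilde G_k^{d_k-1}$, which is still increasing and at least $G_{k-1}$. The child is chosen uniformly, $r$ is divided by $d_k$, and $J$ increases by $(1-1/d_k)r_{k-1}$.

2. **Lemma 4.** We have $M/N\to\theta$ a.s. by [HL, Theorem 3.4], and in quenched $L^1$ by Gaussian concentration. By Jensen's inequality applied to the $\theta$-exponential moment, the mean of the perturbed maximum is at most
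$$\theta^{-1}\sum_{i\le N}\log d_i+\tfrac12\theta N\big(1+(2z+z^2)\eta\big)=N\big(\theta+(z+z^2/2)\theta\eta+o(1)\big).$$
With concentration, this replaces (6), with $I_\eta=\theta\eta$.

3. **Proposition 6.** Step 1 is unnecessary, and $p_K\le r_K\le2(J_{K+1}-J_K)$ gives (10). Use $e_i=\gamma\min(\log d_i,C_1)-\frac12\gamma(1+\gamma)\lambda^2$. Take $C_1$ large and then $\gamma\le1/C_1$ small, so that $e_i$ has mean greater than $2c$ for some $c>0$. The strong law gives $s_k\ge ck-C_0$.

4. **Sections 4 and 5.** Replace $2^K$ by $d_1\cdots d_K$, and treat all siblings at one level as a single sibling forest. The factor $1/d_{k+1}$ cancels in $x_{k+1}/x_k$. So use $d_{k+1}q_k$ in (18). Its reciprocal has conditional mean $1$, and $\alpha_k^+=e^{3\theta^2/8}$, $\alpha_k^-=e^{-\theta^2/8}$.

All other steps are unchanged, and (21) with $k=0$ is the assertion. ∎
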